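\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newcommand{\rr}{\mathbb R}
\newcommand{\rn}{\mathbb R^N}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\pl}{\partial}
\newcommand{\gm}{\boldsymbol\gamma}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\cK}{\mathcal K}
\newcommand{\sE}{\mathscr E}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\essup}{\operatornamewithlimits{ess\,sup}}
\newcommand{\essinf}{\operatornamewithlimits{ess\,inf}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title[The optimal range of drifts]{The optimal range of drifts in nonlocal Harnack estimates}
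\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider nonlocal diffusion equations of order $2s$ with a measurable kernel and a divergence-free drift in $L^q_tL^p_x$ (the case $\beta=0$) or in $L^q_tB^{-\beta}_{p,\infty}$. Harnack's inequality holds, uniformly on bounded sets of drifts, if and only if $\beta<s$ and $\beta+N/p+2s/q<2s$. In this range it requires no waiting time. For drifts in critical Besov spaces we obtain a scale-invariant version for every $s\in(0,1)$. We also prove time-insensitive estimates for global solutions, which answers questions of Liao.
\end{abstract}

\maketitle

\section{Introduction}
Let $N\ge2$ and $s\in(0,1)$. We study the equation
\begin{equation}\label{Eq:1}
\pl_tu+{\rm p.v.}\int_{\rn}\big(u(x,t)-u(y,t)\big)\cK(x,y,t)\d y+b\cdot\nabla u=0,\qquad\dvg b=0,
\end{equation}
where $\cK$ is measurable, symmetric in $(x,y)$, and $0<C_o\le|x-y|^{N+2s}\cK\le C_1$. We call $\{s,N,C_o,C_1\}$ the data, and write $K_r(x)$ for the ball of radius $r$ about $x$.

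The H\"older theory of \eqref{Eq:1} grew out of the study of the surface quasi-geostrophic equation; see \cite{CV,CW,DS,NNSW}. Harnack estimates were obtained by Liao \cite{L}. They hold at unit scale if $b\in L^\infty_tL^{N/s}_x$ \cite[Theorem~1.8]{L}, and at all scales \cite[Theorem~1.7]{L} if
\begin{equation}\label{Eq:Morrey}
\|b(\cdot,t)\|_{L^{N/s}(K_r(x))}\le Cr^{1-s}\quad\text{for all balls and times}.
\end{equation}
Both estimates have a waiting time, and no non-zero drift satisfies \eqref{Eq:Morrey} when $s<\frac12$. We know of no Harnack estimate for \eqref{Eq:1} with more general drifts. The aim of this paper is to find the exact range of Lebesgue and Besov drifts for which such estimates hold.

Fix a smooth radial function $\phi$ of unit integral which is positive in $K_1$ and vanishes elsewhere. Put $\phi_r=r^{-N}\phi(\cdot/r)$, and let $f_r=f*\phi_r$ denote mollification in space. For $\beta\ge0$ and $p,q\in[1,\infty]$ define
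\[
\|f\|_{\beta,p}:=\sup_{0<r\le1}r^\beta\|f_r\|_{L^p(K_{2-r})},\qquad
\|b\|_{\beta,p,q}:=\big\|\,\|b(\cdot,t)\|_{\beta,p}\big\|_{L^q(0,T)}.
\]
For $\beta=0$ the first quantity is the norm of $L^p(K_2)$. For $\beta>0$ it is a local version of the norm of $B^{-\beta}_{p,\infty}$. We call $(\beta,p,q)$ \emph{admissible} if
\begin{equation}\label{Eq:adm}
0\le\beta<s\qquad\text{and}\qquad\beta+\frac Np+\frac{2s}q<2s.
\end{equation}
Our hypothesis is that, for an admissible triple and some $M\ge0$, $d\in(0,\frac12]$,
\begin{equation}\label{Eq:H}\tag{H}
b=b^*+b^\circ,\qquad\|b^*\|_{\beta,p,q}\le M,\qquad\int_0^T\|b^\circ(\cdot,t)\|_{L^\infty(K_2)}\d t\le1-2d.
\end{equation}
Under \eqref{Eq:H}, constants $\gm>1$ may depend on the data, on $\beta,p,q,M,d$, and on the times $T$ and $\theta$ appearing in the statements. All estimates are expressed through
\[
W[u](t):=\int_{\rn}u(y,t)\,\om(y)\d y,\qquad\om(y):=(1+|y|)^{-N-2s}.
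\]
Non-negative always means non-negative in the whole space. A \emph{suitable} solution is one that satisfies the local energy inequality; see \S~\ref{S:notion}. Solutions in the sense of \cite{L} are suitable, and so are all weak solutions if $b$ is smooth or critical.

\subsection{Weak Harnack estimate and local boundedness}
The first two results are one-sided.

\begin{theorem}\label{Thm:lower}
Assume \eqref{Eq:H}, and let $u\ge0$ be a suitable super-solution to \eqref{Eq:1} in $K_2\times(0,T)$. Then
\[
u(x,t)\ge\gm^{-1}\int_0^tW[u]\d\tau\qquad\text{for a.e. }(x,t)\in K_1\times(0,T).
\]
\end{theorem}

\begin{theorem}\label{Thm:upper}
Assume \eqref{Eq:H}, let $u$ be a suitable sub-solution to \eqref{Eq:1} in $K_2\times(0,T)$, and let $\theta\in(0,T)$. Then
\[
u(x,t)\le\gm\int_{t-\theta}^tW[u_+]\d\tau\qquad\text{for a.e. }(x,t)\in K_1\times(\theta,T).
\]
\end{theorem}

\noindent The corresponding results \cite[Theorems~1.4 \& 1.6]{L} concern the single triple $(0,N/s,\infty)$. The range \eqref{Eq:adm} contains $L^\infty_tL^p_x$ for every $p>\frac N{2s}$, $L^q_tL^\infty_x$ for every $q>1$, and distributions in $L^\infty_tB^{-\beta}_{\infty,\infty}$ for every $\beta<s$.

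\subsection{Harnack's estimates and their optimality}
Combining the two theorems gives our main estimate.

\begin{theorem}\label{Thm:main}
Assume \eqref{Eq:H}, let $u\ge0$ be a suitable solution to \eqref{Eq:1} in $K_2\times(0,T)$, and let $\theta\in(0,T)$. Then
\begin{equation}\label{Eq:two}
\gm^{-1}\int_0^tW[u]\d\tau\le u(x,t)\le\gm\int_0^tW[u]\d\tau\qquad\text{for a.e. }(x,t)\in K_1\times(\theta,T).
\end{equation}
Consequently, for every $t_o\in(\theta,T)$ and for a.e. $t\in(\theta,T)$,
\[
\essup_{K_1\times(\theta,t_o)}u\le\gm^2\essinf_{K_1\times(t_o,T)}u,\qquad
\essup_{K_1}u(\cdot,t)\le\gm^2\essinf_{K_1}u(\cdot,t).
\]
\end{theorem}

\noindent For $b=0$, Harnack's inequality with a waiting time is due to Kassmann \& Weidner \cite{KW}. Still for $b=0$, the waiting time was recently removed by Prasad \cite{P} and by Cassanello, De Filippis \& Stanko \cite{CDS}, who also prove estimates of the form \eqref{Eq:two}. For local solutions the two time intervals cannot overlap \cite{LW}. What is new in Theorem~\ref{Thm:main} is the drift, and its range cannot be enlarged.

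\begin{theorem}\label{Thm:sharp}
Let $T=4$, let $\beta\ge0$ and $p,q\in[1,\infty]$ violate \eqref{Eq:adm}, and let $\ep,\Gamma>0$. There exist a smooth divergence-free $b$ with
\[
\|b\|_{\beta,p,q}\le\begin{cases}\ep&\text{if }(\beta,p,q)\ne(0,\infty,1),\\1&\text{if }(\beta,p,q)=(0,\infty,1),\end{cases}
\]
and a suitable solution $u\ge0$ to $\pl_tu+(-\Delta)^su+b\cdot\nabla u=0$ in $K_2\times(0,4)$, continuous there, such that
\begin{equation}\label{Eq:fail}
\sup_{K_1\times(1,2)}u>\Gamma\Big(\inf_{K_1\times(3,4)}u+\int_0^4W[u]\d t\Big).
\end{equation}
\end{theorem}

\noindent This settles every case. Harnack's inequality, with or without a waiting time, holds uniformly over the drifts with $\|b\|_{\beta,p,q}\le M$, $M>0$, if and only if either $(\beta,p,q)$ is admissible, or $(\beta,p,q)=(0,\infty,1)$ and $M<1$. We do not decide whether Theorem~\ref{Thm:lower} on its own extends to the boundary of \eqref{Eq:adm}.

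For the heat operator with a Lebesgue drift, the analogous range is $N/p+2/q<2$. Local boundedness and a single-scale Harnack inequality in that range go back to \cite{NU,IKR}, the latter under an additional assumption on $b$. Albritton \& Dong \cite{AD} showed that the range is sharp for local boundedness and identified the special role of $L^1_tL^\infty_x$. Supercritical distributional drifts for the heat operator are studied in \cite{HZ}.

\subsection{Critical drifts}
Supercritical drifts can destroy continuity \cite{SVZ}, so that \eqref{Eq:two} cannot be scale-invariant in general. Let $E\subset\rn$ be open and $I$ an open interval. We call $b$ \emph{critical} in $E\times I$ if, for some $q\in(1,\infty]$ and $\alpha:=2s(1-\frac1q)$,
\begin{equation}\label{Eq:C}\tag{C}
|\nabla b_r(x,t)|\le m(t)\,r^{-\alpha}\quad\text{whenever }K_r(x)\subset E,\qquad\|m\|_{L^q(I)}\le M.
\end{equation}
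For $E=\rn$ this says that $b\in L^q_t\dot B^{1-\alpha}_{\infty,\infty}$ modulo functions of $t$. Condition \eqref{Eq:C} follows from \eqref{Eq:Morrey}. It also covers $L^\infty_tC^{1-2s}_x$ for $s<\frac12$, $L^\infty_t{\rm BMO}_x$ for $s=\frac12$, and the negative BMO classes of \cite{DS} for $s>\frac12$.

\begin{theorem}\label{Thm:crit}
Assume \eqref{Eq:C}, and let $u\ge0$ be a weak solution to \eqref{Eq:1} in $E\times I$. Let $0<\theta<T$ and $J=(t_o,t_o+T\varrho^{2s})\subset I$. Let $X:J\to\rn$ be locally absolutely continuous, with
\[
K_{4\varrho}(X(t))\subset E,\qquad\big|X'(t)-b_\varrho(X(t),t)\big|\le m(t)\varrho^{1-\alpha}\quad\text{for a.e. }t\in J.
\]
Then, for a.e. $(x,t)$ with $t_o+\theta\varrho^{2s}<t<t_o+T\varrho^{2s}$ and $x\in K_\varrho(X(t))$,
\[
\gm^{-1}u(x,t)\le\int_{t_o}^t\int_{\rn}\frac{u(y,\tau)}{(\varrho+|y-X(\tau)|)^{N+2s}}\d y\d\tau\le\gm\,u(x,t),
\]
where $\gm$ depends only on the data and on $q,M,\theta,T$.
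\end{theorem}

\noindent Any trajectory of $b_\varrho$ that keeps the required distance from $\pl E$ can serve as $X$. Under \eqref{Eq:Morrey} one can take $X$ constant, and \cite[Theorem~1.7]{L} follows with its waiting time removed.

\subsection{Global solutions}
For global solutions and $b=0$, Liao \& Weidner \cite{LW} compare the values of $u$ with a weighted integral over a single time slice. In \cite[\S\S~1.1--1.3]{L} it is asked whether the resulting lower bound, upper bound and elliptic-type Harnack inequality persist with a drift. They do.

\begin{theorem}\label{Thm:global}
Let $0<\theta<T$ and $u\ge0$. Assume one of the following.
\begin{itemize}
\item[(a)] $u$ is a suitable solution in $\rn\times(0,T)$, all spatial translates of $b$ satisfy \eqref{Eq:H} with the same parameters, and $X$ is constant.
\item[(b)] $u$ is a weak solution in $\rn\times(0,T)$, \eqref{Eq:C} holds there, and $X'=b_1(X,t)$.
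\end{itemize}
Then, for all $t,t'\in(\theta,T)$ outside a null set and a.e. $x\in K_1(X(t))$,
\[
\gm^{-1}u(x,t)\le\int_{\rn}\frac{u(y,t')}{(1+|y-X(t')|)^{N+2s}}\d y\le\gm\,u(x,t).
\]
\end{theorem}

\noindent Since \eqref{Eq:C} is invariant under the scaling of the equation, case (b) holds at every scale with the same constant.

\subsection{The method}
We run DeGiorgi's iteration on the energy itself. The drift term is then controlled by the energy of the preceding step and does not have to be absorbed. Moving a fractional derivative from the drift onto the truncated solution is an idea of \cite{DS}, and balancing the tail by a time-dependent level comes from \cite{KW}.

The lower bound is deduced from the upper bound. If $u\ge0$ is a super-solution and $\ell$ solves a linear ordinary differential equation with source $W[u]$, then $(\ell-u)_+$ satisfies the energy inequality of a sub-solution. Barriers and levels driven by $W[u]$ also appear in \cite{P,CDS}. This reduction makes logarithmic estimates and expansion of positivity unnecessary, so the lower bound requires no further assumption on $b$. The moving frames in Theorem~\ref{Thm:crit} go back to \cite{CV}; see also \cite{NNSW}.

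Two mechanisms lie behind Theorem~\ref{Thm:sharp}. The first, adapted from \cite{AD}, carries a narrow bump into $K_1$ before it diffuses. The second is Taylor dispersion \cite{T} in a shear flow with many scales, cf.~\cite{BO}. It accounts for the restriction $\beta<s$.

\subsection{Definitions and notation}\label{S:notion}
The drift is a family of divergence-free distributions $b(\cdot,t)$ whose mollifications $b_r$ are measurable and locally in $L^1_tL^\infty_x$. We set
\[
\langle b,f\rangle:=\lim_{r\to0}\int b_r\cdot f\d x,\qquad
\sE(u,v):=\frac12\iint\big(u(x)-u(y)\big)\big(v(x)-v(y)\big)\cK\d x\d y,
\]
suppressing the time variable. The \emph{energy class} in $E\times I$ consists of the measurable $u:\rn\times I\to\rr$ such that
\[
u\in L^\infty_\loc(I;L^2_\loc(E))\cap L^2_\loc(I;H^s_\loc(E)),\qquad W[|u|]\in L^1_\loc(I).
\]
A \emph{test function} is a function $\vp\ge0$ with compact support in $E\times I$ such that $\vp,\nabla\vp,D^2\vp$ are bounded and $\pl_t\vp\in L^1_tL^\infty_x$.

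\begin{definition}
Let $u$ belong to the energy class. It is a \emph{weak solution} if
\[
-\iint u\,\pl_t\vp\d x\d t-\int\langle b,u\nabla\vp\rangle\d t+\int\sE(u,\vp)\d t=0\qquad\text{for all }\vp\in C_c^\infty(E\times I).
\]
It is a \emph{suitable sub-solution} if, for every test function $\vp$ and every absolutely continuous $k=k(t)$, the function $w=(u-k)_+$ satisfies
\begin{equation}\label{Eq:suit}
-\frac12\iint w^2\pl_t\vp\d x\d t-\frac12\int\langle b,w^2\nabla\vp\rangle\d t+\int\sE(u,w\vp)\d t+\iint k'w\vp\d x\d t\le0.
\end{equation}
It is a \emph{suitable super-solution} if $-u$ is a suitable sub-solution, and a \emph{suitable solution} if it is both.
\end{definition}

Lemmata~\ref{Lm:drift} and~\ref{Lm:C} show that the drift terms are well defined under \eqref{Eq:H} or \eqref{Eq:C}; for the linear term, write $4u=(u+1)^2-(u-1)^2$.

Inequality \eqref{Eq:suit} results from testing \eqref{Eq:1} with $w\vp$ and using $\dvg b=0$. This is how the equation is used in \cite[\S~2]{L}, where solutions lie in $L^2_tW^{1,2}_x$ by definition. Proposition~\ref{Prop:suit} shows that every weak solution is suitable under \eqref{Eq:C}, and hence for smooth $b$. Thus Theorem~\ref{Thm:main} is in particular an a priori estimate which does not depend on the smoothness of $b$. For a rough supercritical drift we make no claim about weak solutions that violate \eqref{Eq:suit}.

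\subsection{Organization}
The energy estimates are derived in Section~\ref{S:energy}. Theorem~\ref{Thm:upper} is proved in Section~\ref{S:upper} and Theorem~\ref{Thm:lower} in Section~\ref{S:lower}. Section~\ref{S:crit} treats critical drifts and global solutions, and Section~\ref{S:sharp} contains the counterexamples.

\section{Energy estimates}\label{S:energy}
In Sections~\ref{S:energy}--\ref{S:lower} we assume \eqref{Eq:H}. Note that \eqref{Eq:adm} forces $p,q>1$. Let $V$ be the space of functions on $\rn\times(0,\theta)$ which vanish for $x\notin K_{2-d}$ and have finite norm
\[
\|v\|_V^2:=\essup_{0<t<\theta}\|v(\cdot,t)\|_{L^2}^2+\int_0^\theta\|v(\cdot,t)\|_{H^s(\rn)}^2\d t.
\]
We shall use the Gagliardo--Nirenberg inequality
\begin{equation}\label{Eq:GN}
\|f\|_{L^r}\le\gm\|f\|_{H^s}^{a}\|f\|_{L^2}^{1-a},\qquad a=\tfrac Ns\big(\tfrac12-\tfrac1r\big)\in[0,1].
\end{equation}
With $\nu:=2s/N$ it yields
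\begin{equation}\label{Eq:Sob}
\|v\|_{L^{2+2\nu}}\le\gm\|v\|_V.
\end{equation}
Moreover, $\|(v-k)_+\|_V\le\|v\|_V$ for $k=k(t)\ge0$, and $\|\zeta v\|_V\le\gm(\|\zeta\|_\infty+\|\nabla\zeta\|_\infty)\|v\|_V$.

\subsection{The drift term}
For $\sigma\in(0,1)$ put
\[
|f|_\sigma:=\|f\|_{L^{p'}}+\sup_{h\ne0}|h|^{-\sigma}\|f(\cdot+h)-f\|_{L^{p'}}.
\]

\begin{lemma}\label{Lm:dual}
Let $\beta<\sigma<1$ and $\|g\|_{\beta,p}<\infty$. If $f$ vanishes outside $K_{2-d}$ and $|f|_\sigma<\infty$, then $\langle g,f\rangle$ exists and
\[
|\langle g,f\rangle|\le\gm\|g\|_{\beta,p}|f|_\sigma.
\]
If such functions $f^j$ converge to $f$ in $L^{p'}$ and $\sup_j|f^j|_\sigma<\infty$, then $\langle g,f^j\rangle\to\langle g,f\rangle$.
\end{lemma}

\begin{proof}
First let $f\in C_c^\infty(K_{2-d/2})$, and put $r_j=2^{-j-2}d$. Since $\phi$ is even, telescoping $\phi_{r_j}*\phi_{r_j}$ gives
\[
\langle g,f\rangle=\int g_{r_0}\cdot f_{r_0}\d x+\sum_{j\ge0}\int(g_{r_{j+1}}+g_{r_j})\cdot(f_{r_{j+1}}-f_{r_j})\d x.
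\]
The function $f_{r_{j+1}}-f_{r_j}$ is supported in $K_{2-r_j}$, and its $L^{p'}$-norm is at most $2r_j^\sigma|f|_\sigma$. Hence the $j$-th term is bounded by $\gm r_j^{\sigma-\beta}\|g\|_{\beta,p}|f|_\sigma$, which is summable.

In general, choose $\sigma'\in(\beta,\sigma)$ and note that $|f|_{\sigma'}\le\gm\|f\|_{L^{p'}}^{1-\sigma'/\sigma}|f|_\sigma^{\sigma'/\sigma}$. Since $f_r\to f$ in $L^{p'}$ and $|f_r|_\sigma\le|f|_\sigma$, the first step with $\sigma'$ shows that $\int g_r\cdot f\d x=\langle g,f_r\rangle$ converges, and the bound passes to the limit. The same interpolation gives the last assertion.
\end{proof}

\begin{lemma}\label{Lm:drift}
There is $\kappa\in(0,2)$, depending only on $s,N,\beta,p,q$, such that for all $v\in V$ and all vector fields $g\in L^\infty_tW^{1,\infty}_x$,
\[
\int_0^\theta|\langle b^*,v^2g\rangle|\d t\le\gm\|g\|_{L^\infty_tW^{1,\infty}_x}\|v\|_V^{2-\kappa}\|v\|_{L^2}^\kappa.
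\]
\end{lemma}

\begin{proof}
By \eqref{Eq:adm} we can fix $\sigma\in(\beta,s)$ such that
\[
\mu:=\frac{\sigma+N/p}s<2-\frac2q.
\]
Put $\vartheta=\sigma/s$ and $\kappa=2-\mu-\frac2q$. Fix a time, and write $v^h=v(\cdot+h)$. Then
\[
|(v^h)^2-v^2|\le|v^h-v|^\vartheta(|v^h|+|v|)^{2-\vartheta},\qquad\|v^h-v\|_{L^2}\le\gm|h|^s\|v\|_{H^s}.
\]
Define $r$ by $\frac12-\frac1r=\frac1{p(2-\vartheta)}$, so that $\frac1{p'}=\frac\vartheta2+\frac{2-\vartheta}r$. As $\mu<2$, inequality \eqref{Eq:GN} applies to this $r$. Together with H\"older's inequality it gives
\[
\|(v^h)^2-v^2\|_{L^{p'}}\le\gm|h|^\sigma\|v\|_{H^s}^\vartheta\|v\|_{L^r}^{2-\vartheta}\le\gm|h|^\sigma\|v\|_{H^s}^\mu\|v\|_{L^2}^{2-\mu}.
\]
Also by \eqref{Eq:GN},
\[
\|v^2\|_{L^{p'}}\le\gm\|v\|_{H^s}^{N/(sp)}\|v\|_{L^2}^{2-N/(sp)}\le\gm\|v\|_{H^s}^\mu\|v\|_{L^2}^{2-\mu}.
\]
Since $|v^2g|_\sigma\le\gm\|g\|_{W^{1,\infty}}|v^2|_\sigma$, Lemma~\ref{Lm:dual} yields
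\[
|\langle b^*,v^2g\rangle|\le\gm\|g\|_{W^{1,\infty}}\|b^*\|_{\beta,p}\,\|v\|_{H^s}^\mu\,\|v\|_{L^2}^\kappa\,\|v\|_{L^2}^{2/q}.
\]
Bound the last factor by $\|v\|_V^{2/q}$ and integrate in time, using H\"older's inequality with the exponents $q$, $2/\mu$ and $2/\kappa$.
\end{proof}

\subsection{A DeGiorgi class}
Write
\[
\mathcal I[w,\vp]:=-\frac12\iint w^2\pl_t\vp\d x\d t-\frac12\int\langle b,w^2\nabla\vp\rangle\d t+\int\sE(w,w\vp)\d t.
\]
Since $u-k=w-(u-k)_-$ and $w(u-k)_-=0$, inequality \eqref{Eq:suit} is the same as
\begin{equation}\label{Eq:suit2}
\mathcal I[w,\vp]+\iint\Big(k'+\int_{\rn}(u-k)_-(y,t)\,\cK(x,y,t)\d y\Big)w\vp\d x\d t\le0.
\end{equation}
We say that $z\in{\rm DG}(I)$ if $z\ge0$ lies in the energy class in $K_2\times I$ and
\begin{equation}\label{Eq:DG}
\mathcal I[w,\vp]+\iint k'w\vp\d x\d t\le0,\qquad w=(z-k)_+,
\end{equation}
for all test functions $\vp$ and all absolutely continuous $k\ge0$. By \eqref{Eq:suit2}, the positive part of a suitable sub-solution belongs to this class.

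To accommodate $b^\circ$ we use shrinking domains. Let $S(t)=\int_0^t\|b^\circ\|_{L^\infty(K_2)}\d\tau$, and for $\lambda\in[0,1]$ set
\begin{gather*}
D_\lambda(t)=\{x:\ |x|+S(t)<2-2d+\lambda d\},\\
Q_\lambda=\{(x,t):\ x\in D_\lambda(t),\ \tfrac12(1-\lambda)\theta<t<\theta\}.
\end{gather*}
Then $K_1\times(\frac12\theta,\theta)\subset Q_0$ and $Q_1\subset K_{2-d}\times(0,\theta)$.

Given $\lambda<\lambda'$ and $\delta=\lambda'-\lambda$, take a cutoff function
\[
\zeta=\zeta_{\lambda,\lambda'}=\eta_1(|x|+S(t))\,\eta_2(t),
\]
with smooth monotone $\eta_1,\eta_2$ valued in $[0,1]$, which equals $1$ in $Q_\lambda$ and vanishes outside $Q_{(\lambda+\lambda')/2}$. We have $\eta_1'\le0$, and $|x|\ge1$ wherever $\nabla\zeta\ne0$. Hence $\eta_1,\eta_2$ can be chosen so that
\begin{equation}\label{Eq:cut}
|\nabla\zeta|\le\gm\delta^{-1},\qquad|D^2\zeta|\le\gm\delta^{-2},\qquad\pl_t\zeta+b^\circ\cdot\nabla\zeta\le\gm\delta^{-1}.
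\end{equation}

\begin{proposition}\label{Prop:energy}
Let $z\in{\rm DG}(I)$ with $[0,\theta]\subset I$, let $k\ge0$ be absolutely continuous, and put $w=(z-k)_+$ and $\zeta=\zeta_{\lambda,\lambda'}$. If $v\in V$ coincides with $w$ in $Q_{\lambda'}$, then
\[
\|\zeta w\|_V^2\le\frac{\gm}{\delta^2}\|v\|_V^{2-\kappa}\|v\|_{L^2}^\kappa
+\gm\iint_{Q_{\lambda'}}\zeta^2w\Big(\int_{\rn\setminus D_{\lambda'}(t)}z(y,t)\,\cK\d y-k'(t)\Big)_+\d x\d t.
\]
\end{proposition}

\begin{proof}
Use \eqref{Eq:DG} with $\vp=\zeta^2\chi(t)$, and let $\chi$ tend to the indicator of $(0,t_1)$. For a.e. $t_1\in(0,\theta)$ we get
\begin{align*}
\frac12\int(\zeta w)^2(x,t_1)\d x+\int_0^{t_1}\sE(w,\zeta^2w)\d t
&\le\int_0^{t_1}\!\!\int\big[w^2\zeta(\pl_t\zeta+b^\circ\cdot\nabla\zeta)-k'\zeta^2w\big]\d x\d t\\
&\quad+\int_0^{t_1}\langle b^*,v^2\zeta\nabla\zeta\rangle\d t.
\end{align*}
By \eqref{Eq:cut}, the term with $\pl_t\zeta+b^\circ\cdot\nabla\zeta$ is at most $\gm\delta^{-1}\|v\|_{L^2}^2$. The last term is estimated by Lemma~\ref{Lm:drift}. Next,
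\[
\sE(w,\zeta^2w)=\sE(\zeta w,\zeta w)-\frac12\iint w(x)w(y)\big(\zeta(x)-\zeta(y)\big)^2\cK\d x\d y.
\]
Let $D=D_{\lambda'}(t)$. The part of the subtracted term over $D\times D$ is at most $\gm\delta^{-2}\int v^2\d x$. The remaining part equals
\[
\int_D\zeta^2w(x)\int_{\rn\setminus D}w(y)\,\cK\d y\d x.
\]
To conclude, use $w\le z$ and $\|v\|_{L^2}\le\|v\|_V$, and take the supremum over $t_1$.
\end{proof}

\section{$L^\infty$--$L^1$ estimates for sub-solutions}\label{S:upper}

\begin{proposition}\label{Prop:sup}
Let $z\in{\rm DG}(I)$ and $[t_1-\theta,t_1]\subset I$, and let $b$ satisfy \eqref{Eq:H} on this time interval. Then
\[
\essup_{K_1\times(t_1-\frac12\theta,t_1)}z\le\gm A,\qquad A:=\int_{t_1-\theta}^{t_1}W[z]\d t,
\]
with $\gm$ independent of $T$.
\end{proposition}

Theorem~\ref{Thm:upper} follows by taking $z=u_+$ and letting $t_1\downarrow t$ through rational values.

\begin{proof}
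We may assume $t_1=\theta$ and $A>0$. Below, $B>1$ is a constant with the same dependence as $\gm$, which may change from line to line. We shall use that
\begin{equation}\label{Eq:ker}
\cK(x,y,t)\le\gm\delta^{-N-2s}\om(y)\qquad\text{if }x\in K_2,\ |x-y|\ge\tfrac12\delta d,\ \delta\in(0,1].
\end{equation}

\emph{Step 1: the energy is bounded by $A$.} Let
\[
\lambda_n=1-2^{-n-1},\qquad v_n=\zeta_{\lambda_n,\lambda_{n+1}}z,\qquad e_n=\|v_n\|_V.
\]
Apply Proposition~\ref{Prop:energy} with $k=0$ and $v=v_{n+1}$. By \eqref{Eq:ker}, the tail term is at most
\[
\gm B^n\int_0^\theta W[z](t)\,\|v_n(\cdot,t)\|_{L^1}\d t\le\gm B^nAe_n.
\]
Since $\|v_{n+1}\|_{L^1}\le\gm A$, interpolation and \eqref{Eq:Sob} give $\|v_{n+1}\|_{L^2}\le\gm A^{a}e_{n+1}^{1-a}$ for some $a=a(\nu)\in(0,1)$. Hence
\[
e_n^2\le\gm B^n\big(A^{a\kappa}e_{n+1}^{2-a\kappa}+Ae_n\big).
\]
By Young's inequality, for every $\ep\in(0,1)$,
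\[
e_n\le\ep e_{n+1}+\gm(\ep)B^nA,
\]
where $B\ge2$ does not depend on $\ep$. Because $z$ is in the energy class, $\sup_n2^{-n}e_n<\infty$. Taking $\ep=1/(2B)$ and iterating, we find $e_0\le\gm A$. Thus there is $z^*\in V$ with
\begin{equation}\label{Eq:step1}
z^*=z\ \text{ in }Q_{1/2},\qquad\|z^*\|_V\le\gm A.
\end{equation}

\emph{Step 2: iteration.} Now let $\lambda_n=2^{-n-2}$ and $\zeta_n=\zeta_{\lambda_{n+1},\lambda_n}$. Suppose $\zeta_n(x,t)\ne0$. Split the tail at $\pl D_{1/2}(t)$, and use \eqref{Eq:ker} outside and \eqref{Eq:step1} inside. This gives
\begin{equation}\label{Eq:tail}
\int_{\rn\setminus D_{\lambda_n}(t)}z(y,t)\,\cK\d y\le\gm_oW[z](t)+\gm B^nA,
\end{equation}
with $\gm_o$ independent of $n$. For a number $k\ge A$ put
\[
\ell(t)=\gm_o\int_0^tW[z]\d\tau,\qquad w_n=\big(z-\ell-(1-2^{-n})k\big)_+,\qquad v_n=\zeta_nw_n,\qquad y_n=\frac{\|v_n\|_V}k.
\]
Since $v_0=\zeta_0(z^*-\ell)_+$, we have $y_0\le\gm A/k$.

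For $n\ge1$, the function $\bar v_n=(v_{n-1}-2^{-n}k)_+$ coincides with $w_n$ in $Q_{\lambda_n}$, and $\|\bar v_n\|_V\le ky_{n-1}$. Where $\bar v_n>0$ we have $v_{n-1}>2^{-n}k$, so \eqref{Eq:Sob} gives
\[
\|\bar v_n\|_{L^2}\le\gm B^nk\,y_{n-1}^{1+\nu},\qquad\|\bar v_n\|_{L^1}\le\gm B^nk\,y_{n-1}^{2+2\nu}.
\]
Apply Proposition~\ref{Prop:energy} to $w_n$ with $v=\bar v_n$. The derivative of the level cancels the first term on the right of \eqref{Eq:tail}. Using $A\le k$, we obtain
\[
y_n^2\le\gm B^n\big(y_{n-1}^{2+\kappa\nu}+y_{n-1}^{2+2\nu}\big).
\]
By fast geometric convergence \cite[Chap.~I, Lemma~4.1]{DB}, $y_n\to0$ provided $y_0\le\gm^{-1}$. This holds if $k$ is a sufficiently large multiple of $A$. Then $z\le\ell+k\le\gm A$ a.e. in $Q_0$.
\end{proof}

\section{The weak Harnack estimate}\label{S:lower}
Let $u$ be as in Theorem~\ref{Thm:lower}, and write $W=W[u]$. For $x\in K_2$ we have $|x-y|\le2(1+|y|)$, and so
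\[
\cK(x,y,t)\ge c\,\om(y),\qquad c:=2^{-N-2s}C_o.
\]
Put $c'=c\|\om\|_{L^1}$. Given $t_o\in(0,T)$, define $\ell=0$ for $t\le t_o$ and
\[
\ell(t)=c\int_{t_o}^te^{-c'(t-\tau)}W(\tau)\d\tau\quad\text{for }t>t_o,\qquad\text{so that}\qquad\ell'=cW-c'\ell.
\]
To negative times we extend $u$ and $b$ by zero, and $\cK$ by $C_o|x-y|^{-N-2s}$.

\begin{lemma}\label{Lm:flip}
The function $z=(\ell-u)_+$ belongs to ${\rm DG}((-\infty,T))$.
\end{lemma}

\begin{proof}
Let $k\ge0$ and $w=(z-k)_+=(\ell-k-u)_+$. Since $u\ge0$, $w$ vanishes for $t\le t_o$. It therefore suffices to consider test functions supported in $K_2\times(0,T)$. Inequality \eqref{Eq:suit2} for the sub-solution $-u$ and the level $k-\ell$ reads
\[
\mathcal I[w,\vp]+\iint\Big(k'-\ell'+\int_{\rn}(u+k-\ell)_+(y,t)\,\cK\d y\Big)w\vp\d x\d t\le0.
\]
For $t>t_o$, the inner integral is at least $c\int(u-\ell)\om\d y=\ell'$. This proves \eqref{Eq:DG}.
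\end{proof}

\subsection{Proof of Theorem~\ref{Thm:lower}}
We have $0\le z\le\ell$ in the whole space, and $e^{c't}\ell(t)$ is non-decreasing. Apply Proposition~\ref{Prop:sup} with $\theta=1$ and rational $t_1\downarrow t$. For $\delta\in(0,1)$ and a.e. $(x,t)\in K_1\times(t_o,\min\{t_o+\delta,T\})$ it gives
\[
\ell(t)-u(x,t)\le\gm\int_{t_o}^t\ell\d\tau\le\gm\delta e^{c'}\ell(t).
\]
Fix $\delta$, independently of $t_o$, so that $\gm\delta e^{c'}\le\frac12$. Then $u(x,t)\ge\frac12\ell(t)\ge\frac12ce^{-c'}\int_{t_o}^tW\d\tau$. Letting $t_o\downarrow(t-\delta)_+$ through rational values, we obtain
\begin{equation}\label{Eq:short}
u(x,t)\ge\gm^{-1}\int_{t-\delta}^tW\d\tau\qquad\text{for a.e. }(x,t)\in K_1\times(0,T).
\end{equation}
In particular, $W$ is integrable near $t=0$.

It remains to lengthen the time interval. Integrating \eqref{Eq:short} over $K_1$ gives $W(t)\ge\gm^{-1}\int_{t-\delta}^tW\d\tau$ for a.e. $t<T$. Put $g(t)=\int_{t-\delta/2}^tW\d\tau$. If $t-\frac12\delta<\tau<t$, then $(\tau-\delta,\tau)$ contains $(t-\delta,t-\frac12\delta)$. Hence $W(\tau)\ge\gm^{-1}g(t-\frac12\delta)$ for a.e. such $\tau$, and therefore $g(t-\frac12\delta)\le\gm g(t)$. Consequently,
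\[
\int_0^tW\d\tau=\sum_{0\le j\le2T/\delta}g\big(t-\tfrac12j\delta\big)\le\gm g(t).
\]
Together with \eqref{Eq:short}, this proves Theorem~\ref{Thm:lower}. Theorem~\ref{Thm:main} follows from Theorems~\ref{Thm:lower} and~\ref{Thm:upper}.\qed

\section{Critical drifts and global solutions}\label{S:crit}
Let $q$ and $\alpha$ be as in \eqref{Eq:C}. Since $0<\alpha\le2s<2$, we can fix $\beta$ with
\[
(\alpha-1)_+<\beta<\sigma:=\tfrac12\alpha.
\]
Then $\sigma\le s$, and the triple $(\beta,\infty,q)$ is admissible.

\begin{lemma}\label{Lm:C}
If $|\nabla g_r(x)|\le\mu r^{-\alpha}$ whenever $K_r(x)\subset K_4$, then $\|g-g_1(0)\|_{\beta,\infty}\le\gm\mu$.
\end{lemma}

\begin{proof}
For $\frac12r\le r'\le r\le1$, we have in $K_2$ that
\[
|g_r-g_{r'}|\le|g_r-g_r*\phi_{r'}|+|g_{r'}*\phi_r-g_{r'}|\le\gm\mu r^{1-\alpha}\le\gm\mu r^{-\beta}.
\]
Summing over dyadic scales gives $|g_r-g_1|\le\gm\mu r^{-\beta}$. Finally, $|g_1-g_1(0)|\le2\mu$ in $K_2$.
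\end{proof}

\subsection{Weak solutions are suitable}
The next proof uses a commutator in the manner of \cite{CET}.

\begin{proposition}\label{Prop:suit}
Under \eqref{Eq:C}, every weak solution is a suitable solution.
\end{proposition}

\begin{proof}
It is enough to prove \eqref{Eq:suit}, as $-u$ is also a weak solution. By a partition of unity, translation and scaling, we may assume that $K_4\subset E$ and that $\vp(\cdot,t)$ is supported in $K_{1/2}$. All time integrals are taken over a compact interval carrying $\vp$, and constants $C$ may depend on $\vp$ and $k$.

Let $v$ be the product of $u$ with a function in $C_c^\infty(K_{3/2})$ that equals $1$ in $K_1$. By interpolation, $\|v\|_{H^\sigma}^2\le C\|v\|_{H^s}^{2-2/q}\|v\|_{L^2}^{2/q}$, and hence
\begin{equation}\label{Eq:dom}
m(t)\big(1+\|v(\cdot,t)\|_{H^\sigma}^2\big)\quad\text{is integrable in }t.
\end{equation}

Let $0<\ep<\frac14$. Test the equation with $\phi_\ep(x-\cdot)$ times a function of $t$. We find that $u_\ep$ is absolutely continuous in $t$ and satisfies in $K_{1/2}$
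\begin{equation}\label{Eq:moll}
\pl_tu_\ep+b_\ep\cdot\nabla u_\ep+\dvg R^\ep+\sE\big(u,\phi_\ep(x-\cdot)\big)=0,
\end{equation}
where
\[
R^\ep(x)=(bu)_\ep(x)-b_\ep(x)u_\ep(x)=\big\langle b-b_\ep(x),\,(u-u_\ep(x))\,\phi_\ep(x-\cdot)\big\rangle.
\]
By Lemma~\ref{Lm:C}, the field $g=b(x+\ep\,\cdot)-b_\ep(x)$ satisfies $\|g\|_{\beta,\infty}\le Cm\,\ep^{1-\alpha}$. Rescale $K_\ep(x)$ to $K_1$, and apply Lemma~\ref{Lm:dual} and the fractional Poincar\'e inequality. This gives
\[
|R^\ep(x)|\le Cm\,\ep^{1-\alpha}\,\ep^{\sigma-N/2}\,[v]_{H^\sigma(K_{2\ep}(x))}.
\]
Squaring and integrating in $x$, we obtain
\begin{equation}\label{Eq:comm}
\|R^\ep\|_{L^2(K_{1/2})}\le Cm\,\ep^{1-\sigma}\|v\|_{H^\sigma}.
\end{equation}

Multiply \eqref{Eq:moll} by $\psi^\ep=w^\ep\vp$, where $w^\ep=(u_\ep-k)_+$, and integrate. Since $\dvg b_\ep=0$,
\begin{multline*}
-\frac12\iint(w^\ep)^2\pl_t\vp\d x\d t-\frac12\int\big\langle b,\big((w^\ep)^2\nabla\vp\big)*\phi_\ep\big\rangle\d t+\int\sE(u,\psi^\ep*\phi_\ep)\d t\\
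+\iint k'\psi^\ep\d x\d t=\iint R^\ep\cdot\nabla\psi^\ep\d x\d t.
\end{multline*}
By Plancherel's theorem, $\ep^{1-\sigma}\|\nabla v_\ep\|_{L^2}$ is bounded by $C\|v\|_{H^\sigma}$ and tends to zero for a.e. $t$. Hence the right-hand side tends to zero by \eqref{Eq:comm}, \eqref{Eq:dom} and dominated convergence.

On the left, the first and last terms converge because $u_\ep\to u$ in $L^2(K_{1/2})$ for a.e. $t$, with a uniform bound. In the second term, the field paired with $b$ converges to $w^2\nabla\vp$ in $L^1$ for a.e. $t$. Its norm $|\cdot|_\sigma$, with $p'=1$, is at most $C(1+\|v\|_{H^\sigma}^2)$. After splitting off $b_1(0,t)$, this term converges by Lemmata~\ref{Lm:dual} and~\ref{Lm:C} and by \eqref{Eq:dom}. In the third term, $\psi^\ep*\phi_\ep\to w\vp$ weakly in $H^s$ for a.e. $t$, with supports in $K_{3/4}$. The integrand is dominated by $C(1+\|v\|_{H^s}^2+W[|u|])$. Letting $\ep\to0$ yields \eqref{Eq:suit}, with equality.
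\end{proof}

\subsection{Proof of Theorem~\ref{Thm:crit}}
By Proposition~\ref{Prop:suit}, $u$ is suitable. With $\bar t=t_o+\varrho^{2s}t$, put
\[
\tilde u(x,t)=u(X(\bar t)+\varrho x,\bar t),\qquad\tilde b(x,t)=\varrho^{2s-1}\big[b(X(\bar t)+\varrho x,\bar t)-X'(\bar t)\big].
\]
This change of variables preserves the class of test functions and the bounds on the kernel. Thus $\tilde u$ is a suitable solution in $K_2\times(0,T)$ with drift $\tilde b$.

The function $\tilde m(t)=\varrho^{2s/q}m(\bar t)$ satisfies $\|\tilde m\|_{L^q(0,T)}\le M$. Our assumptions give
\[
|\nabla\tilde b_r(x,t)|\le\tilde m(t)r^{-\alpha}\quad\text{if }K_r(x)\subset K_4,\qquad|\tilde b_1(0,t)|\le\tilde m(t).
\]
By Lemma~\ref{Lm:C}, $\|\tilde b\|_{\beta,\infty,q}\le\gm M$. Hence \eqref{Eq:H} holds with $b^\circ=0$, and \eqref{Eq:two} for $\tilde u$ is the assertion.\qed

\subsection{Proof of Theorem~\ref{Thm:global}}
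In case (a) let $\Phi_t(z)=X+z$. In case (b) let $\Phi_t(z)$ be the trajectory of $b_1$ with $\Phi_{T/2}(z)=X(\frac12T)+z$. In both cases $\Phi_t(0)=X(t)$. By Gronwall's inequality, each $\Phi_t$ is a bi-Lipschitz homeomorphism of $\rn$, with constant $L=1$ in case (a) and $L=\exp\int_0^Tm\d t$ in case (b). Put
\[
G_z(t)=\int_0^t\int_{\rn}u(y,\tau)\,\om(y-\Phi_\tau(z))\d y\d\tau.
\]
Theorem~\ref{Thm:main} or Theorem~\ref{Thm:crit} gives, for every $z$ and a.e. $t\in(\theta,T)$,
\begin{equation}\label{Eq:Gz}
\gm^{-1}G_z(t)\le u(\cdot,t)\le\gm G_z(t)\qquad\text{a.e. in }K_1(\Phi_t(z)).
\end{equation}

Let $\mathcal Z=(L\sqrt N)^{-1}\mathbb Z^N$. The balls $K_1(\Phi_t(z))$ with $z\in\mathcal Z$ cover $\rn$, and their centers are uniformly separated. For any $y$ and $z$, one of the numbers $L|z|$ and $|y-\Phi_\tau(z)|$ is at least $\frac12|y-X(\tau)|$. Therefore
\begin{align*}
\sum_{z\in\mathcal Z}\om(z)\,\om(y-\Phi_\tau(z))&\le\gm\,\om(y-X(\tau))\sum_{z\in\mathcal Z}\big[\om(z)+\om(y-\Phi_\tau(z))\big]\\
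&\le\gm\,\om(y-X(\tau)).
\end{align*}
Moreover, $\om(y-X(t))\le\gm\om(z)$ for $y\in K_1(\Phi_t(z))$. By the upper bound in \eqref{Eq:Gz},
\[
G_0'(t)=\int_{\rn}u(y,t)\,\om(y-X(t))\d y\le\gm\sum_{z\in\mathcal Z}\om(z)G_z(t)\le\gm G_0(t).
\]
The lower bound in \eqref{Eq:Gz} with $z=0$ gives $G_0'(t)\ge\gm^{-1}G_0(t)$.

By Gronwall's inequality, all values of the non-decreasing function $G_0$ on $(\theta,T)$ are comparable. Hence $u(x,t)$, $G_0(t)$, $G_0(t')$ and $G_0'(t')$ are comparable, as claimed.\qed

\section{Counterexamples}\label{S:sharp}
We prove Theorem~\ref{Thm:sharp}. Let $b$ be smooth and divergence-free, and bounded together with all its derivatives. Let $u_o\in C_c^\infty(\rn)$ be non-negative, of unit integral, and zero near $\overline K_2$. Put $u=0$ for $t<1$. For $t\ge1$, let $u$ be the classical solution to
\[
\mathcal Pu:=\pl_tu+(-\Delta)^su+b\cdot\nabla u=0\quad\text{in }\rn\times(1,4],\qquad u(\cdot,1)=u_o.
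\]
We use standard facts about this Cauchy problem: $u\in C^1([1,4];H^j(\rn))$ for all $j$, the comparison principle holds, and $\|u(\cdot,t)\|_{L^1}\le1$.

In $K_2\times(0,4)$ the function $u$ is Lipschitz, smooth in $x$, and solves the equation pointwise for $t\ne1$. It is therefore a non-negative suitable solution there. Moreover,
\begin{equation}\label{Eq:mass}
\inf_{K_1\times(3,4)}u+\int_0^4W[u]\d t\le|K_1|^{-1}+3.
\end{equation}

\subsection{Fast transport}
Suppose that $\beta<s$ and
\[
e:=\beta+\frac Np+\frac{2s}q-2s\ge0.
\]
Let $\chi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For small $r>0$ take $u_o=\phi_r(\cdot-(2+2r)e_1)$.

First let $(\beta,p,q)\ne(0,\infty,1)$. Choose $\psi\in C_c^\infty(\rn)$ with $\psi=x_2$ in $K_1$. The field $Y=(\pl_2\psi,-\pl_1\psi,0,\dots,0)$ is divergence-free and equals $e_1$ in $K_1$. For $L\ge1$ and $\tau=Lr^{2s}<1$, set
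\[
X(t)=\Big(2+2r-2\chi\Big(\frac{t-1}\tau\Big)\Big)e_1,\qquad b(x,t)=X_1'(t)\,Y\Big(\frac{x-X(t)}r\Big).
\]
Since the components of $Y$ are derivatives of $\psi$, we have $\|Y(\cdot/r)*\phi_\varrho\|_{L^p(\rn)}\le Cr^{N/p}\min\{1,r/\varrho\}$. As $\beta<1$, it follows that
\[
\|b\|_{\beta,p,q}\le C\tau^{\frac1q-1}r^{\beta+\frac Np}=CL^{\frac1q-1}r^e.
\]
If $e>0$, take $L=1$. If $e=0$, then $q>1$, and we fix $L$ large. In either case $\|b\|_{\beta,p,q}\le\ep$ for all small $r$.

The function $(-\Delta)^s\phi$ is continuous, and it is negative for $|x|\ge1$. Hence $(-\Delta)^s\phi\le\lambda_o\phi$ in $\rn$ for some $\lambda_o>0$. Put
\[
\underline u(x,t)=e^{-\lambda_o(t-1)r^{-2s}}\phi_r(x-X(t)).
\]
On its support we have $b=X'$, so $\mathcal P\underline u\le0$. By comparison,
\[
u(2re_1,1+\tau)\ge e^{-\lambda_oL}\phi(0)\,r^{-N}.
\]
Since $L$ is fixed, this and \eqref{Eq:mass} give \eqref{Eq:fail} for small $r$.

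If $(\beta,p,q)=(0,\infty,1)$, take instead $X(t)=\big(2+2r-\chi((t-1)r^{-2s})\big)e_1$ and $b=X'(t)$. Then $\|b\|_{0,\infty,1}=1$, and $u(x,t)=\big(e^{-(t-1)(-\Delta)^s}\phi_r\big)(x-X(t))$. In particular,
\[
u\big((1-r)e_1,1+r^{2s}\big)=r^{-N}\big(e^{-(-\Delta)^s}\phi\big)(-3e_1).
\]
The last factor is a positive constant, and \eqref{Eq:fail} follows again.

\subsection{Shear flows}
Now suppose that $\beta\ge s$. For $\eta>0$ and positive integers $J,n$, let
\[
F(y)=\eta\sum_{j=1}^J2^{js}\sin(2^jy),\qquad b(x)=n^sF(nx_2)\,e_1,\qquad u_o=\phi(\cdot-4e_1).
\]
Since $|\hat\phi(\xi)|\le C\min\{1,|\xi|^{-1}\}$ and $0<s<1$,
\[
r^s\|b_r\|_{L^\infty}\le C\eta\sum_{j=1}^J(2^jnr)^s\min\{1,(2^jnr)^{-1}\}\le C\eta.
\]
We can thus fix $\eta$ so that $\|b\|_{\beta,p,q}\le\ep$ for all $J$ and $n$.

Let $\Lambda=(-\pl_y^2)^s$, acting on trigonometric polynomials of mean zero. Put $G=\Lambda^{-1}F$. The mean value of $FG$ is $D=\frac12\eta^2J$, so we can also put $H=\Lambda^{-1}(FG-D)$. Define
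\[
\bar u(\cdot,t)=e^{-(t-1)(-\Delta)^s}e^{D(t-1)\pl_1^2}u_o,\qquad1\le t\le4.
\]
We claim that, for fixed $J$,
\begin{equation}\label{Eq:hom}
u\to\bar u\quad\text{uniformly in }\rn\times[1,4]\quad\text{as }n\to\infty.
\end{equation}

For $|l|\ge1$ we have $\big||\xi+le_2|^{2s}-|l|^{2s}\big|\le C(1+|l|^{2s-1})(1+|\xi|^2)$. Hence, for a trigonometric polynomial $P$ of mean zero,
\[
\big\|(-\Delta)^s[P(nx_2)g]-n^{2s}(\Lambda P)(nx_2)\,g\big\|_{L^\infty}\le C_P(1+n^{2s-1})\big\|(1+|\xi|^2)\hat g\big\|_{L^1}.
\]
The Fourier transforms of $\bar u$ and $\pl_t\bar u$ decay faster than any power, uniformly in $t$. With $F,G,H$ evaluated at $nx_2$, we therefore have, uniformly in $\rn\times[1,4]$,
\begin{align*}
\mathcal P\bar u&=D\pl_1^2\bar u+n^sF\pl_1\bar u,\\
\mathcal P(-n^{-s}G\pl_1\bar u)&=-n^sF\pl_1\bar u-FG\,\pl_1^2\bar u+O(n^{-s}+n^{s-1}),\\
\mathcal P(n^{-2s}H\pl_1^2\bar u)&=(FG-D)\,\pl_1^2\bar u+O(n^{-s}).
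\end{align*}
Adding these, we see that $U=\bar u-n^{-s}G\pl_1\bar u+n^{-2s}H\pl_1^2\bar u$ satisfies $\mathcal PU=O(n^{-s}+n^{s-1})$. Also $U-\bar u=O(n^{-s})$. The maximum principle applied to $U-u$ proves \eqref{Eq:hom}.

The one-dimensional heat kernel gives $\bar u(\cdot,t)\le C[D(t-1)]^{-1/2}$, with $C$ independent of $D$. Hence
\[
\inf_{K_1\times(3,4)}\bar u+\int_1^4W[\bar u]\d t\le CD^{-1/2}.
\]
On the other hand, as $D\to\infty$,
\[
\bar u(0,1+D^{-1})=\big(e^{-D^{-1}(-\Delta)^s}e^{\pl_1^2}u_o\big)(0)\longrightarrow\big(e^{\pl_1^2}u_o\big)(0)>0.
\]
Choosing first $J$ and then $n$ large, we obtain \eqref{Eq:fail} from \eqref{Eq:hom}. This completes the proof of Theorem~\ref{Thm:sharp}.\qed

\end{document}
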